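\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ball}{\mathbb B}
\newcommand{\Sph}{\mathbb S}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\epsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Exterior free-boundary minimal surfaces with at least two ends\\ by convex minimization}
\author{Claude}
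\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kozyrev proved that the complement of the unit ball contains connected embedded free-boundary minimal surfaces with any genus, any positive number of boundary components and any number $\ell\geq2$ of parallel catenoidal ends. We give a shorter, self-contained proof. On a fixed Riemann surface we minimize the Dirichlet energy among maps with prescribed ends that send the boundary into the \emph{closed ball}. This problem is convex, and one energy inequality compares its solution with an explicit model. It remains to cancel finitely many Laurent coefficients of the Hopf differential, which Brouwer's theorem does. No Jacobi operator is inverted and no nonlinear differential equation is solved by iteration.
\end{abstract}

\noindent{\small\textit{2020 Mathematics Subject Classification.} 53A10; 49Q05, 58E20.}

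\tableofcontents

\section{Introduction}

We write $\Ball$ for the closed unit ball in $\R^3$ and $\Sph$ for its boundary.

\paragraph{The objects.} This paper is about minimal surfaces that lie outside $\Ball$, have their boundary on $\Sph$, and are perpendicular to $\Sph$ there. Planes through the origin and suitable pieces of catenoids give annuli of this kind. Mazet and Mendes~\cite{MM} showed that there are no other examples with a single regular end. Kozyrev~\cite{K1} showed that two or more ends allow every topology. In~\cite{K2} he also obtained examples with a planar end.

\paragraph{The analogue in the ball.} Inside $\Ball$, all orientable topological types were realized by Karpukhin, Kusner, McGrath and Stern~\cite{KKMS} through eigenvalue optimization. Discs joined by many half catenoids along the equator appear in~\cite{FPZ,KW,CSW}. Those constructions, like~\cite{K1}, perturb an approximate surface in its normal direction.

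\paragraph{Main result.} The \emph{type} $(\ell,b,\gamma)$ lists the number of ends, the number of boundary components and the genus.

\begin{introthm}[Kozyrev~\cite{K1}]\label{thm:A}
Every triple $(\ell,b,\gamma)$ of integers with $\ell\geq2$, $b\geq1$, $\gamma\geq0$ is the type of a connected, orientable, properly embedded exterior free-boundary minimal surface of finite total curvature whose ends are parallel, catenoidal and of multiplicity one.
\end{introthm}

The only earlier proof I know is that of~\cite{K1}. It builds a corrected approximate surface over a catenoidal annulus, inverts the Jacobi operator in weighted H\"older spaces on sheets and necks, and iterates. For two ends it also lets the annulus degenerate. The proof below needs none of these steps. Apart from elementary analysis, it uses Sobolev inequalities, the linear $L^p$ and Schauder estimates for the Laplacian, and Brouwer's theorem.

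\paragraph{The two constructions.} In both cases the sheets are nearly flat.

\begin{introthm}[Stacking]\label{thm:B}
Let $\ell\geq3$, or let $\ell=2$ and $\gamma=0$. For all small $\tau$ there is a surface as in Theorem~\ref{thm:A} made of $\ell$ sheets near the equatorial plane, joined along the equator by $\ell+b+2\gamma-2$ approximate half catenoids of size comparable to $\tau$.
\end{introthm}

\begin{introthm}[Two sheets]\label{thm:C}
Let $\ell=2$ and $\gamma\geq1$. For all small $\tau$ there is a surface as in Theorem~\ref{thm:A} made of two sheets near the tangent plane at the south pole. They are joined by $\gamma+1$ necks, and the upper sheet is attached to $\Sph$ by $b$ approximate catenoids cut at the waist. All of these have size comparable to $\tau$.
\end{introthm}

\paragraph{Why the exterior helps.} The outward conormal of an exterior surface points into the ball. Because of this sign, the condition $X(\partial\Sigma)\subset\Sph$ can be relaxed to the convex condition $X(\partial\Sigma)\subset\Ball$. For each conformal structure there is then a unique harmonic map, and no smallness is needed to produce it. The instability of the surface is confined to finitely many conformal parameters.

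\paragraph{Structure of the proof.}
\begin{enumerate}[nosep]
\item Section~\ref{sec:convex} solves the convex problem and proves the comparison inequality.
\item Section~\ref{sec:finite} defines the Riemann surfaces and finds balanced configurations.
\item Section~\ref{sec:model} shows that the minimizer is $o(\tau)$-close in energy norm to a model.
\item Section~\ref{sec:hopf} chooses the parameters so that the minimizer is conformal.
\item Section~\ref{sec:proof} shows that it is then an embedding outside the ball.
\end{enumerate}

\paragraph{What is not claimed.} Our surfaces differ from those of~\cite{K1}. We reprove its main theorem, not its description of two particular families. How small $\tau$ must be depends on the type.

\paragraph{Acknowledgements of earlier ideas.} The design of the stacking is Kozyrev's~\cite{K1}: the numbers of bridges, their geometrically decreasing sizes, the balancing by a concave kernel, the count of boundary curves, and the use of the axial rotation to remove one equation. We move it to a flat base and prove what we use. Opening nodes between planes, the electrostatic forces, the polygon around a central neck and the use of polynomials to study it come from Traizet's work~\cite{T}. Minimizing first in the map and then varying the conformal structure goes back to Douglas and Courant~\cite{C}; see~\cite{CFP} for free boundaries and~\cite{PSW} for a recent perturbative use in the ball. The difference quotients in Proposition~\ref{prop:min} are standard for thin obstacle problems. I know no earlier use, for this problem, of the convex relaxation or of the configuration of Theorem~\ref{thm:C}.

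\section{Definitions and conventions}

\begin{definition}
Let $\Sigma$ be a connected orientable surface with compact nonempty boundary. A smooth proper minimal immersion $X\colon\Sigma\to\R^3$ is an \emph{exterior free-boundary minimal surface} if $|X|>1$ in the interior, while on $\partial\Sigma$ we have $|X|=1$ and the outward unit conormal is $-X$. It has \emph{type} $(\ell,b,\gamma)$ if $\Sigma$ is a compact Riemann surface $\overline\Sigma$ of genus $\gamma$ with $b$ boundary circles, minus $\ell$ interior points. Ends that are graphs $x_3=g\log r+\mathrm{const}+O(1/r)$ with $g\neq0$, over the complement of a horizontal disc, are \emph{parallel catenoidal ends of multiplicity one}.
\end{definition}

We identify $\R^3=\C\times\R$ and write $X=(Z,X_3)$. In a conformal coordinate $w$ we write $\partial=\partial/\partial w$. Then $2\,\partial f\,dw=df+\ii*df$, and $*df=\partial_rf\,|dw|$ along a counterclockwise circle. The outward normal derivative on $\partial\Sigma$ is $\partial_\nu$. We fix a smooth cutoff $0\leq\chi\leq1$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$.

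From Section~\ref{sec:finite} on, the type is fixed, $\tau\to0$, and $L=\log(1/\tau)$. The other parameters range over a small fixed closed ball, on which $O$, $o$, $\lesssim$ and $\asymp$ are uniform. A zero of a map is \emph{nondegenerate} if the derivative there is invertible. If continuous maps converge uniformly, on a small ball around a nondegenerate zero of their limit, then they eventually have zeros in that ball, by Brouwer's theorem.

\section{The convex problem}\label{sec:convex}

Let $\Sigma$ be a compact connected Riemann surface $\overline\Sigma$ with nonempty boundary, minus $\ell$ interior points. Near the $k$th puncture fix a conformal coordinate $z$, of either orientation, that tends to $\infty$. Fix $\lambda_k>0$ and $g_k\in\R$ with $\sum g_k\neq0$. Choose a smooth map $X_*$ that vanishes near $\partial\Sigma$ and equals $(\lambda_kz,g_k\log|z|)$ near the $k$th puncture. Put $\cH=H^1(\overline\Sigma;\R^3)$. Call $X\in X_*+\cH$ \emph{admissible} if $|X|\leq1$ on $\partial\Sigma$, and set
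\[
 E(X)=\int_\Sigma\tfrac12|\nabla(X-X_*)|^2-\Delta X_*\cdot(X-X_*).
\]
The derivative $E'(X)V$ equals $\int\nabla X\cdot\nabla V$ when $V$ vanishes near the punctures. Such $V$ are dense in $\cH$, so $E'$ does not depend on the choice of $X_*$. Below, $D$ is the unit half disc in any conformal boundary chart, and $C$ is an absolute constant.

\begin{proposition}\label{prop:min}
There is exactly one admissible minimizer $X$ of $E$, and it has these properties.
\begin{enumerate}[nosep]
\item $X$ is harmonic, and $X-X_*$ extends harmonically over the punctures.
\item $\|\nabla^2X\|_{L^2(\frac34D)}\leq C\|\nabla X\|_{L^2(D)}$.
\item Almost everywhere on $\partial\Sigma$ we have $\partial_\nu X=-\mu_XX$, where $\mu_X\geq0$, and $\mu_X=0$ if $|X|<1$. In particular the divergence-free field $X\wedge\nabla X$ has no flux through $\partial\Sigma$.
\item The Hopf differential $\phi\,dw^2$, $\phi=\partial X\cdot\partial X$, is holomorphic, is real on $\partial\Sigma$, and extends across $\partial\Sigma$ by Schwarz reflection.
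\item $X-X_*\in\cH$ depends continuously on $\lambda_k$, $g_k$ and on $L^\infty$-small changes of the conformal structure away from the punctures.
\end{enumerate}
\end{proposition}

\begin{proof}
The admissible set is closed and convex, and $E$ is coercive on it by Poincar\'e's inequality. So minimizers exist. They are characterized by
\begin{equation}\label{eq:VI}
 E'(X)(X'-X)\geq0\qquad\text{for all admissible }X'.
\end{equation}
Two minimizers differ by a constant vector $c$. If $c\neq0$, their midpoint is a minimizer with $|X|^2\leq1-|c|^2/4$ on $\partial\Sigma$, so $E'(X)$ vanishes on constants. But its value on the vertical unit vector is $-2\pi\sum g_k\neq0$. This proves uniqueness. Interior variations give (1).

Let $\tilde X$ be a small translate of $X$ along the diameter of $D$, let $U=\tilde X-X$, and let $0\leq\psi\leq1$ be a cutoff in $D$. By convexity, $X+\psi^2U$ and $\tilde X-\psi^2U$ are competitors for $X$ and $\tilde X$. Adding the two inequalities~\eqref{eq:VI} gives $\int\nabla U\cdot\nabla(\psi^2U)\leq0$, hence $\|\psi\nabla U\|_2\leq2\||U|\nabla\psi\|_2$. This bounds the tangential derivative of $\nabla X$, and $\Delta X=0$ gives (2).

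Now take $X'=X+\psi(\xi-X)$ with $\xi\in\Ball$ and integrate by parts. We get $\partial_\nu X\cdot(\xi-X)\geq0$ almost everywhere for all $\xi\in\Ball$, which is (3). The tangential derivative of $|X|^2$ vanishes almost everywhere on $\{|X|=1\}$. So the normal and tangential derivatives of $X$ are orthogonal. Thus $\phi$, which lies in $W^{1,1}$ by (2), has real trace, and (4) follows.

In (5) the constraint on $X-X_*$ is fixed and the functionals converge uniformly on bounded sets. The minimizers therefore form a bounded minimizing sequence for the limit. By uniqueness they converge weakly. Their Dirichlet integrals converge too, so they converge strongly.
\end{proof}

Fix a conformal metric and a positive function $\mu$ on $\partial\Sigma$, and put
\[
 \|V\|^2=\int_\Sigma|\nabla V|^2+\int_{\partial\Sigma}\mu|V|^2 .
\]

\begin{lemma}[Comparison]\label{lem:compare}
Let $M\in X_*+\cH$ be smooth, and harmonic near the punctures. Suppose that
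\[
 \cR(V):=-\int_\Sigma\Delta M\cdot V+\int_{\partial\Sigma}(\partial_\nu M+\mu M)\cdot V
\]
satisfies $|\cR(V)|\leq\eta\|V\|$ on $\cH$. Suppose also that $|M+N|=1$ on $\partial\Sigma$ for some $N\in\cH$ with $\|N\|\leq\eta$. Then $\|X-M\|\leq5\eta$ and $\int_{\partial\Sigma}\mu(1-|X|^2)\leq4\eta^2$.
\end{lemma}

\begin{proof}
Put $X_0=M+N$ and $V=X-X_0$. By~\eqref{eq:VI}, $E'(X_0)V+\int|\nabla V|^2\leq0$. The quantity $E'(X_0)V+\int_{\partial\Sigma}\mu X_0\cdot V$ is $\cR(V)$ plus the inner product of $N$ and $V$. On $\partial\Sigma$ we have $-2X_0\cdot V=|V|^2+1-|X|^2$. Therefore
\[
 \tfrac12\|V\|^2+\tfrac12\int_{\partial\Sigma}\mu(1-|X|^2)\leq2\eta\|V\| .\qedhere
\]
\end{proof}

\begin{lemma}[Regularity]\label{lem:reg}
If $\phi\equiv0$, then $|X|=1$ on $\partial\Sigma$ and $X$ is smooth up to the boundary. If moreover $\|\nabla X\|_{L^2(D)}\leq1/C$, then $\|\nabla X\|_{C^{0,1/2}(\frac12D)}\leq C\|\nabla X\|_{L^2(D)}$.
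\end{lemma}

\begin{proof}
By Proposition~\ref{prop:min}(2), $X$ is continuous. If $|X|<1$ on a boundary arc, then $\partial_\nu X=0$ there, and by conformality $\nabla X=0$ there. Reflection makes $X$ constant, which is absurd.

On $\frac34D$, the oscillation of $X$ and the $L^8$ norm of $\nabla X$ are at most a constant times $\|\nabla X\|_{L^2(D)}$. So $|X|\geq\frac12$ there when this norm is small. The Laplacians of $|X|$ and $X/|X|$ are quadratic in $\nabla X$, with coefficients smooth in $X$. On the diameter, $|X|=1$ and $\partial_\nu(X/|X|)=0$. The $W^{2,4}$ estimates for the Dirichlet and Neumann problems give the bound, and Schauder estimates then give smoothness.
\end{proof}

\section{The finite matching problem}\label{sec:finite}

\subsection{Sheets, holes and heights}

A \emph{sheet} is either the plane, with coordinate $w=z$, or the half cylinder $\{w=x+\ii\theta:x\geq0\}/2\pi\ii\Z$, with $z=e^w$. A \emph{hole} $h$ in a sheet has a centre $w_h$, a parameter $t_h\in\C$, a radius $\eps_h=|t_h|^{1/2}\asymp\tau$, and an outer radius $r_h\leq\frac14$ with $\log(r_h/\tau)\asymp L$. We put $\zeta_h=w-w_h$ and remove $\{|\zeta_h|<\eps_h\}$. The discs $\{|\zeta_h|\leq3r_h\}$ in one sheet are disjoint. On a half cylinder the centres lie on $\{x=0\}$, we have $t_h>0$, and discs, circles and annuli mean their halves.

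A \emph{bridge} $e$ consists of a hole $e^-$ in sheet $k$ and a hole $e^+$ in sheet $k+1$, with equal outer radii and conjugate parameters. We glue them by
\[
 \zeta_{e^-}=t_{e^+}\big/\,\overline{\zeta_{e^+}}
\]
and call the common circle the \emph{waist}. A hole that belongs to no bridge is a \emph{foot}. It has $t_h>0$, and its circle is a boundary component. Orienting the sheets alternately gives a Riemann surface $\Sigma$ with one end for each sheet.

Each construction fixes a power $\eta$ of $\tau$ with $\tau^2L/r_h\ll\eta\ll\tau$. A bridge has a position $p_e$ and a \emph{slip} $\beta_{e^+}=-\beta_{e^-}=O(\eta)$, and its centres are
\begin{equation}\label{eq:centres}
 w_h=p_e+\beta_h\log(r_h/\eps_h)=p_e+o(\tau),\qquad h=e^\pm .
\end{equation}
For a foot we put $\beta_h=0$. Sheet $k$ will carry a harmonic \emph{height} $u_k$ with
\[
 u_k=a_h\log(|\zeta_h|/\eps_h)+H_h+o(1)\quad\text{as }\zeta_h\to0,\qquad a_{e^\pm}=\pm a_e .
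\]
This defines $H_h$. The bridge $e$ is \emph{matched} if $H_{e^+}=H_{e^-}$. The local model at a hole is the harmonic map
\begin{equation}\label{eq:cat}
 \zeta\mapsto\bigl(\zeta+t_h/\bar\zeta,\ a_h\log(|\zeta|/\eps_h)\bigr).
\end{equation}
Its Hopf differential is $(a_h^2/4-\bar t_h)\,d\zeta^2/\zeta^2$. When $t_h=a_h^2/4$ it is a conformal embedding of a catenoid.

\subsection{Stacking}

Let $\ell\geq3$, or $\ell=2$ and $\gamma=0$. Take $\ell$ half cylinders. \emph{Interface} $k$ consists of $n_k$ bridges between sheets $k$ and $k+1$, where $n_1=\gamma+b$, $n_2=\gamma+1$ and $n_k=1$ for $3\leq k<\ell$. The heights are built from
\[
 G(w)=\tfrac12+\re\bigl(e^w\log(1-e^{-w})\bigr)=-\frac12\int_0^1\frac{1-r^2e^{-2x}}{|1-re^{-w}|^2}\,dr .
\]
This function is harmonic, negative, even in $\theta$, and bounded away from $w=0$. Near $0$ it equals $\log|w|+\frac12+O(|w|\log\frac1{|w|})$, and the expansion may be differentiated. Put $K(\theta)=G(\ii\theta)$.

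\begin{lemma}\label{lem:kernel}
For $x=0$ and $0<\theta<2\pi$ we have $\partial_xG=G$ and $K''<0$.
\end{lemma}

\begin{proof}
The function $f=e^w\log(1-e^{-w})$ satisfies $f'=f+(1-e^{-w})^{-1}$ and $f''=f'-\frac14\sinh^{-2}(w/2)$. Take real parts on $x=0$ and put $S=\sin^2(\theta/2)$. This gives $\partial_xG=G$ and $K''=-K-1/(4S)$. Since $|1-re^{-\ii\theta}|^2\geq S(1+r)^2$,
\[
 -K\leq\frac1{2S}\int_0^1\frac{1-r}{1+r}\,dr=\frac{2\log2-1}{2S}<\frac1{4S}.\qedhere
\]
\end{proof}

Let $p_e=\ii\vartheta_e$, and fix $\vartheta_{e_0}=0$ for one bridge $e_0$ of interface $1$. For $\kappa>0$ and $e$ in interface $k$, define the force
\[
 F_e=2\kappa^{k-1}\sum_{e'\in k,\ e'\neq e}K'(\vartheta_e-\vartheta_{e'})-\sum_{j=k\pm1}\kappa^{j-1}\sum_{e'\in j}K'(\vartheta_e-\vartheta_{e'}),
\]
where $e'\in j$ means that $e'$ belongs to interface $j$.

\begin{lemma}\label{lem:balance1}
For small $\kappa$ the map $(F_e)_{e\neq e_0}$ has a nondegenerate zero at which the angles of any two consecutive interfaces are all distinct, and those of interface $2$ lie in distinct gaps between those of interface $1$.
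\end{lemma}

\begin{proof}
For $k\geq2$ divide $F_e$ by $\kappa^{k-2}$, and then set $\kappa=0$. The regular $n_1$-gon solves the equations of interface $1$. Their derivative has the quadratic form $2\sum_{\{e,e'\}}K''(\vartheta_e-\vartheta_{e'})(\dot\vartheta_e-\dot\vartheta_{e'})^2$, which is negative definite when $\dot\vartheta_{e_0}=0$. For $k\geq2$ the equation asks for a critical point of $\sum_{e'\in k-1}K(\,\cdot-\vartheta_{e'})$. In every gap this function has negative second derivative and tends to $-\infty$ at both ends, so it has a nondegenerate maximum there. Choose $n_k\leq n_{k-1}$ distinct gaps. The system is block triangular, and the implicit function theorem applies.
\end{proof}

Fix such a $\kappa$ and a small constant $r_0$. Put $r_h=r_0$ and $\eta=\tau^{4/3}$. The parameters are the angles and the real numbers $T_e,B_e,\Lambda_k$ in
\[
 t_{e^\pm}=\tau^2T_e,\qquad \beta_{e^+}=\ii\eta B_e,\qquad \lambda_k=1+\eta\Lambda_k .
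\]
Their ball is centred at the angles of Lemma~\ref{lem:balance1}, at $B=\Lambda=0$, and at $T_e=\kappa^{2k-2}/4$ for $e\in k$. Put
\[
 g_1=\tau L,\qquad g_{k+1}=g_k+2\kappa^{k-1}\tau L,\qquad u_k=g_k(1+x)+\sum_{h\text{ in sheet }k}a_hG(\zeta_h).
\]
Then $\partial_xu_k=u_k$ on $x=0$. For $e\in k$ we have $H_{e^+}-H_{e^-}=2L(\kappa^{k-1}\tau-a_e)+O(\max|a_{e'}|)$, where the last term is linear in the $a_{e'}$. So there is a unique choice that matches all bridges. It is continuous in the parameters, and
\begin{equation}\label{eq:sizes1}
 a_e=\kappa^{k-1}\tau+O(\tau/L).
\end{equation}

\subsection{Two sheets}

Let $\ell=2$ and $\gamma\geq1$. Put $n=\gamma+1$ and $m=b-1$. For a small $\kappa>0$ put
\[
 s=1-\frac{1+\kappa}{2n}\in(\tfrac12,1),\qquad \rho=\tau^s,\qquad \eta=\tau^{(3-s)/2}\geq\tau^{5/4}.
\]
Take two planes, joined by bridges at $p_i=\rho P_i$, $i\in\Z/n$. The upper sheet has a central foot at $q_o=0$ and $m$ outer feet at $q_j=\sqrt\tau\,Q_j$, $j\in\Z/m$ (none if $m=0$). We name a foot by its centre. The outer radius is $r_0\sqrt\tau$ for the outer feet and $r_0\rho$ for all other holes. A family of complex numbers is \emph{symmetric} if negating the index conjugates it. We require $P$ and $Q$ to be symmetric, with $P_0=1$.

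For real $A$ near $n-1$ put $\kappa_A=A-n+1+\kappa=A+n-2ns$ and $Q_*=-\kappa_A\sum Q_j/(A+m\kappa_A)$. The forces are the symmetric families
\[
 F_i=\sum_{i'\neq i}\frac2{P_i-P_{i'}}-\frac A{P_i},\qquad
 \hat F_j=\overline{Q_j+Q_*}-\frac{n-A}{Q_j}+\sum_{j'\neq j}\frac{\kappa_A}{Q_j-Q_{j'}} .
\]

\begin{lemma}\label{lem:balance2}
For small $\kappa$ the map $(P,A,Q)\mapsto(F,\hat F)$ has a nondegenerate zero with $A=n-1$, with $P$ the $n$th roots of unity, and with $Q$ near the $m$th roots of unity.
\end{lemma}

\begin{proof}
With $\Pi=\prod(z-P_i)$, the equation $F=0$ says that $z\Pi''-A\Pi'$ vanishes at every $P_i$. This holds for $\Pi=z^n-1$ and $A=n-1$. A kernel vector of the derivative gives a polynomial $z\dot\Pi''-(n-1)\dot\Pi'-n\dot Az^{n-1}$ of degree less than $n$ with $n$ roots. Since $\deg\dot\Pi<n$, comparing coefficients shows that $\dot A=0$ and $\dot\Pi$ is constant. Then $P_0=1$ gives $\dot\Pi=0$. Both $(P,A)$ and $F$ have $n$ real components, and $F$ does not involve $Q$.

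It remains to treat $\hat F$ at $A=n-1$. Write $Q_j=R_je^{\ii\theta_j}$ and use the equations $\re(Q_j\hat F_j)=0$ and $\kappa^{-1}\im(Q_j\hat F_j)=0$, which are smooth up to $\kappa=0$. There the first is $R_j^2-1=0$. At $R=1$ the second is $\partial W/\partial\theta_j=0$, where
\[
 W=-\sum_{\{j,j'\}}\log|e^{\ii\theta_j}-e^{\ii\theta_{j'}}|+\frac1{2(n-1)}\Bigl|\sum_je^{\ii\theta_j}\Bigr|^2 .
\]
If $m\leq2$, symmetry removes the angles and their equations. Otherwise the regular polygon is a critical point of $W$. The Hessian of the first term is positive modulo rotations, which symmetry excludes. The second term is at its minimum. The implicit function theorem now applies.
\end{proof}

Fix such a $\kappa$ with $m\kappa<1$, and put $\lambda_1=\lambda_2=1$. The parameters are $P,A,Q$ and the symmetric families $T,B$ in
\[
 t_h=\tau^2T_h\ \ (h\text{ in the upper sheet}),\qquad \beta_{i^+}=\eta B_i,\qquad \textstyle\sum_iB_i=0 .
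\]
Their ball is centred at the zero of Lemma~\ref{lem:balance2}, at $B=0$, and at $4T_h=1$, $(n-1)^2$, $\kappa^2$ for the bridges, the central foot and the outer feet respectively. We take it so small that $\kappa_A>0$ and $A+m\kappa_A<n$. The heights are
\begin{align*}
 u_1&=\delta_1-\sum_ia_i\log\frac{|\zeta_{i^-}|}\rho,\\
 u_2&=\delta_2+\sum_ia_i\log\frac{|\zeta_{i^+}|}\rho-\alpha_o\log\frac{|z|}\tau-\sum_j\alpha_j\log\frac{|z-q_j|}{\sqrt\tau},
\end{align*}
with $\alpha_o=A\tau$ and $\sum a_i=n\tau$. Thus $a_q=-\alpha_q$ at a foot $q$. Define $z_0$ by
\begin{equation}\label{eq:shift}
 \sum_{\text{feet }q}\alpha_q(q+z_0)=0 .
\end{equation}
We require that all bridges be matched and that $H_q=\frac12|q+z_0|^2$ at every foot. Now
\begin{gather*}
 H_{q_o}=\delta_2+O(\tau),\qquad H_{q_j}=\delta_2+\tfrac12L(\alpha_j-\kappa_A\tau)+O(\tau),\\
 H_{i^+}-H_{i^-}=\delta_2-\delta_1-(1-s)L(2a_i+A\tau)+O(\tau).
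\end{gather*}
The error terms and $|q+z_0|^2$ are $\tau$ times functions of $(a/\tau,\alpha/\tau)$ that are bounded in $C^1$. After division by $\tau L$, the requirements are an invertible linear system in $(\delta/\tau L,a/\tau,\alpha/\tau)$ plus a $C^1$ perturbation of size $O(1/L)$. So they have a locally unique solution, which is symmetric and continuous in the parameters:
\begin{equation}\label{eq:sizes2}
\begin{gathered}
 a_i=\tau+O(\tau/L),\qquad \alpha_j=\kappa_A\tau+O(\tau/L),\qquad z_0=\sqrt\tau\,(Q_*+o(1)),\\
 \delta_2=O(\tau),\qquad \delta_1=-(A+2)(1-s)\tau L+O(\tau).
\end{gathered}
\end{equation}
We let $g_1=-n\tau$ and $g_2=n\tau-\sum_q\alpha_q\in(0,n\tau)$ be the growths of $u_1$ and $u_2$.

In both constructions every $g_k$ is nonzero and $\sum g_k\neq0$, so Section~\ref{sec:convex} applies.

\section{The approximate surfaces}\label{sec:model}

\subsection{The model map}

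On sheet $k$ put
\begin{align*}
 \omega&=w+\sum_h\chi\Bigl(\frac{|\zeta_h|}{r_h}\Bigr)\Bigl(\frac{t_h}{\bar\zeta_h}+\beta_h\log\frac{|\zeta_h|}{r_h}\Bigr),\\
 v&=u_k+\sum_h\chi\Bigl(\frac{|\zeta_h|}{2\eps_h}\Bigr)\Bigl(a_h\log\frac{|\zeta_h|}{\eps_h}+H_h-u_k\Bigr).
\end{align*}
In the stacking we add $(1-\chi(x))\log\lambda_k$ to $\omega$. By~\eqref{eq:centres}, on both sides of a bridge
\[
 \omega=p_e+\zeta_h+t_h/\bar\zeta_h+\beta_h\log(|\zeta_h|/\eps_h).
\]
This expression is invariant under the gluing, and so is $v$ near the waist, because the bridge is matched. We obtain a smooth map in $X_*+\cH$:
\[
 M=(e^\omega,v)\quad\text{in the stacking},\qquad M=(\omega+z_0,\ v-1)\quad\text{for two sheets}.
\]
Let $r$ be the distance to the nearest centre in the sheet, truncated at $1$. The formulas give the following facts.
\begin{enumerate}[label=(M\arabic*),nosep]
\item $v=u_k+o(\tau)$. The function $\Delta v$ is supported in the annuli $2\eps_h\leq|\zeta_h|\leq4\eps_h$. On each of them it is $O(L/r_h)$ and has integral zero if the hole is in a plane. Indeed, the last bracket in $v$ is $O(\tau^2L/r_h)$ there, and each derivative costs a factor $1/\tau$.
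\item For $|z|\leq10$ we have $|\nabla M|\lesssim1$ and $|\nabla^2M|\lesssim1/r$. On all of sheet $k$ the horizontal part of $M$ is $\lambda_kz+z_0+O(\tau)$, with $z_0=0$ in the stacking.
\item Where $|\zeta_h|\lesssim\tau$, $dM$ is the differential of~\eqref{eq:cat} up to a rotation and $o(1)$. Where $r\gg\tau$, $dM=(dz,0)+o(1)$ in the coordinate $z$.
\end{enumerate}

A function on $\{\eps_h<|\zeta_h|<2\eps_h\}$ extends into the hole with its Dirichlet integral multiplied by at most an absolute constant. After \emph{filling the holes} in this way, the Poincar\'e, Sobolev and trace inequalities hold on the sheets with constants independent of $\tau$. We use this throughout.

\begin{proposition}[Distance to the model]\label{prop:close}
For a suitable $\mu\asymp1$, the minimizer is $X=M+Y$ with
\[
 \|Y\|\lesssim\eta,\qquad \int_{\partial\Sigma}(1-|X|^2)\,|dw|\lesssim\eta^2 .
\]
\end{proposition}

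\begin{proof}
We check the hypotheses of Lemma~\ref{lem:compare}, with a constant multiple of $\eta$.

\emph{Stacking.} On $x=0$ the function $\omega$ is imaginary, and
\[
 \mu:=\partial_x\omega=1+\sum_h\chi(|\zeta_h|/r_0)\,t_h/|\zeta_h|^2\in[1,2].
\]
The map $N=\bigl(e^\omega(\sqrt{1-\chi(x)v^2}-1),0\bigr)$ puts the boundary on $\Sph$, and $\|N\|\lesssim\tau^2L^2$.

The horizontal part of $\partial_\nu M+\mu M$ vanishes. Its vertical part $\mu v-\partial_xv$ is $O(\tau^3L/r^2)$, because $\partial_xu_k=u_k=O(\tau L)$ and radial functions have zero $x$-derivative on the boundary. Its $L^2$ norm is therefore $O(\tau^{3/2}L)$.

In the interior, $\Delta e^\omega=e^\omega(\Delta\omega+4\,\partial\omega\,\bar\partial\omega)$. With (M1) this gives $|\Delta M|\lesssim\tau^2L/r^2+\eta/r$, with support in $\{x\leq2\}$. So $\|\Delta M\|_{L^{4/3}}\lesssim\tau^{3/2}L+\eta$. Since $\|V\|_{L^4(x\leq2)}\lesssim\|V\|$, we get $|\cR(V)|\lesssim\eta\|V\|$.

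\emph{Two sheets.} On the foot $q$ put $\mu=\alpha_q/\eps_q$. Near it let $N$ be vertical, equal to
\[
 \chi(|\zeta_q|/\eps_q)\bigl(1-\sqrt{1-|\omega+z_0|^2}-H_q\bigr).
\]
This puts the boundary on $\Sph$. Since $\omega+z_0=q+z_0+O(\tau)$ there and $q+z_0=O(\sqrt\tau)$, we have $\|N\|\lesssim\tau^{3/2}$.

By Poincar\'e's inequality, a function of size $f$ and integral zero on a disc or annulus of scale $R$ pairs with $V$ to give $O(fR^2)\|\nabla V\|_2$. We apply this three times.
\begin{itemize}[nosep]
\item For $\Delta v$ it gives $O(\tau^2L/r_h)$.
\item For $\Delta(\chi\,t_h/\bar\zeta_h)$ it gives $O(\tau^2/r_h)$.
\item The Laplacian of all slip terms of one sheet is $O(\eta/\rho^2)$, is supported in $\{|z|\leq2\rho\}$, and has integral $-2\pi\sum\beta_h=0$. It gives $O(\eta)$.
\end{itemize}
On the foot $q$ we have $\partial_\nu\omega=0$ and $\partial_\nu v=\mu$. Hence $\partial_\nu M+\mu M=\mu(q+z_0,0)+O(\tau)$. The last term contributes $O(\tau^{3/2})\|V\|$. The first contributes $2\pi\sum_q\alpha_q(q+z_0,0)\cdot V_q$, where $V_q$ is the mean of $V$ on the foot. By~\eqref{eq:shift} only the differences of the $V_q$ matter. Comparing $V_q$ with the mean on $\{\eps_q<|\zeta_q|<2\eps_q\}$ and using the $L^8$ Sobolev inequality bounds these differences by $O(\tau^{-1/4})\|\nabla V\|_2$. The contribution is $O(\tau^{5/4})\|V\|$.
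\end{proof}

\subsection{Topology}

\begin{proposition}\label{prop:top}
$\Sigma$ is connected and orientable, with $\ell$ ends, $b$ boundary components and genus $\gamma$.
\end{proposition}

\begin{proof}
Two planes joined by $n$ necks have genus $n-1=\gamma$, and there are $m+1=b$ feet. In the stacking, $\overline\Sigma$ is a union of $\ell$ discs and $\ell+b+2\gamma-2$ bands, so its Euler characteristic is $2-2\gamma-b$. The first two discs with their bands have one boundary curve for each of the $n_1$ gaps; this settles $\ell=2$. A band attached to two different curves merges them. The third disc brings one new curve, and its $n_2$ bands end in distinct gaps, which leaves $n_1+1-n_2=b$ curves. Each later disc brings one curve and one merging band.
\end{proof}

\section{The Hopf differential and the forces}\label{sec:hopf}

On each sheet let $\phi=\partial Z\,\partial\bar Z+(\partial X_3)^2$ in the coordinate $w$. On a half cylinder extend it to the whole cylinder by $\phi(-\bar w)=\overline{\phi(w)}$. Around a hole write
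\[
 \zeta_h^2\phi=\sum_{j\in\Z}c_j(h)\,\zeta_h^j .
\]
Let $h'$ be the other hole of the same bridge, or $h'=h$ for a foot. The gluing, or the reflection in the foot, conjugates $\zeta^2\phi$. Hence
\begin{equation}\label{eq:laurent}
 c_{-j}(h)=\bar t_h^{\,j}\,\overline{c_j(h')} .
\end{equation}
On a plane, Proposition~\ref{prop:min}(1) gives $\phi=O(z^{-2})$, so $\sum_hc_1(h)=0$ on each sheet. On the $k$th cylinder let $\sigma_k$ be the coefficient of $1/\bar z$ in the expansion of $Z$ at infinity. Then, as $x\to+\infty$,
\[
 \phi\to c_\infty(k)=g_k^2/4-\lambda_k\bar\sigma_k .
\]
All these coefficients are continuous in the parameters. Indeed, nearby surfaces are identified by small translations, dilations and rotations around the holes, cut off inside the sheets, and Proposition~\ref{prop:min}(5) applies.

\begin{lemma}[Finitely many equations]\label{lem:vanish}
Suppose that $c_0(h)=c_1(h)=0$ for all holes and, in the stacking, that $\re c_\infty(k)=0$ for all $k$. If $\tau$ is small, then $\phi\equiv0$.
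\end{lemma}

\begin{proof}
Let $\Phi$ be the maximum of $|\zeta_h^2\phi|$ over all circles $|\zeta_h|=r_h$. By Cauchy's estimate and~\eqref{eq:laurent}, the principal part $\phi_h=\sum_{j\geq1}c_{-j}(h)\zeta_h^{-j-2}$ satisfies
\[
 |\phi_h|\leq2\Phi\,\eps_h^2\,r_h^{-1}|\zeta_h|^{-3}\qquad(|\zeta_h|\geq r_h).
\]
On a plane, $\phi-\sum\phi_h$ is entire and tends to zero, so it vanishes. On a cylinder, lift to $\C$ and sum over all lifts of the holes. The difference is entire and tends to $c_\infty$ and $\bar c_\infty$ as $x\to\pm\infty$. It is thus a real constant, hence zero. On the circle of a hole $h_1$ we have $|\zeta_h|\geq\max(r_h,r_{h_1})$ for every $h$. Therefore $\Phi\lesssim\Phi\max(\eps_h/r_h)^2$, and $\Phi=0$.
\end{proof}

\begin{lemma}[Sizes]\label{lem:size}
$c_0(h)=a_h^2/4-\bar t_h+o(\tau^2)$.
\end{lemma}

\begin{proof}
The number $c_0(h)$ is the mean of $\zeta_h^2\phi$ over the full annulus $\eps_h<|\zeta_h|<2\eps_h$. By (M3) and Proposition~\ref{prop:close}, $\phi$ differs there from the Hopf differential of~\eqref{eq:cat} by $o(\tau^2)$ in $L^1$.
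\end{proof}

\subsection{Stacking}

By reflection, $c_0(h)$ is real and $2\pi\ii\,c_1(h)=\cT_h$. Here we integrate over a half circle $|\zeta_h|=r$ and set
\[
 \cT_h=2\re\int\phi\,dw,\qquad \cF_h=\int\im(\bar Z*dZ).
\]
By Proposition~\ref{prop:min}(3), the rotational flux $\cF_h$ does not depend on $r$, and $\cF_{e^-}=-\cF_{e^+}$.

\begin{proposition}\label{prop:force1}
In the stacking the following hold.
\begin{enumerate}[nosep]
\item $\cF_{e^+}=\pi\eta B_e+o(\eta)$.
\item $\cT_h=\cF_h+\pi a_h\sum_{h_1\neq h}a_{h_1}K'(\im(w_h-w_{h_1}))+o(\tau^2)$, summed over the sheet of $h$.
\item $\re c_\infty(k)=\eta\Lambda_k+o(\eta)$.
\item The sum of $\cT_h$ over all holes of all sheets is zero.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) With $e^\omega$ in place of $Z$ the integrand is $e^{2\re\omega}\partial_r\im\omega$. The function $\re\omega=O(r)$ is even under $\zeta\mapsto\bar\zeta$, and $\partial_r\im\omega$ is $\eta B_e/r$ plus an odd function. So the integral is $\pi\eta B_e+O(\eta r)$. Passing to $Z$ changes the integrand by $O(|\nabla Y|+|Y|+|Y||\nabla Y|)$. Average over $\eps_h<r<r_0$ with the weight $dr/r$, whose mass is comparable to $L$. On this half annulus $1/r$ has norms $O(\sqrt L)$, $O(1)$, $O(\tau^{-1/2})$ in $L^2$, $L^{4/3}$, $L^4$. The total error is $O(L^{-1})(\eta\sqrt L+\eta+\eta^2\tau^{-1/2})=o(\eta)$.

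(2) Write $Z=e^w(1+y)$ and $y=y_1+\ii y_2$. Up to terms $O(|y|^2+|\nabla y|^2)$,
\begin{align*}
 2\re(\phi\,dw)&=e^{2x}(dy_1+*dy_2)+2\re\bigl((\partial X_3)^2dw\bigr),\\
 \im(\bar Z*dZ)&=e^{2x}\bigl(*dy_2-(1+2y_1)\,dx\bigr).
\end{align*}
The terms with $e^{2x}$ differ by $d(e^{2x}(y_1+\frac12))$. With $[f]=f(w_h+\ii r)-f(w_h-\ii r)$ we get
\[
 \cT_h-\cF_h=[y_1]+2\re\int(\partial X_3)^2dw+\int O(|y|^2+|\nabla y|^2)\,|dw| .
\]
On $\partial\Sigma$ we have the identity
\begin{equation}\label{eq:y1}
 2y_1=-(1-|X|^2)-X_3^2-|y|^2 .
\end{equation}
Average over $R<r<2R$, with $R=\tau^{1/4}$. On this half annulus $y=e^{\omega-w}-1+O(|Y|)$ is $O(\eta)$ in $H^1$, and also in $L^2$ of the straight edges. Moreover $X_3=u_k+Y_3$, with $|u_k|\lesssim\tau L$ and $\|\nabla u_k\|_2\lesssim\tau$. By Proposition~\ref{prop:close}, up to an error $O((\eta^2+\tau L\eta)/R)=o(\tau^2)$ we are left with the average of
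\[
 -\tfrac12[u_k^2]+2\re\int(\partial u_k)^2dw .
\]
Split $u_k=u^{\rm ev}+u^{\rm odd}$ under $\zeta_h\mapsto\bar\zeta_h$. Only the other poles contribute to $u^{\rm odd}$. So with $\Gamma=\sum_{h_1\neq h}a_{h_1}K'(\im(w_h-w_{h_1}))$,
\[
 u^{\rm odd}=O(\tau R),\qquad \partial u^{\rm odd}=-\tfrac\ii2\Gamma+O(\tau R),\qquad \partial u^{\rm ev}=\frac{a_h}{2\zeta_h}+O(\tau L).
\]
Thus $[u_k^2]=O(\tau^2LR)$. By parity only the cross term survives in the real part of the integral, and it gives $\pi a_h\Gamma+O(\tau^2LR)$.

(3) On $\{x\leq1\}$, with the holes filled, $\|y\|_{H^1}\lesssim\tau$. By~\eqref{eq:y1}, the integral of $|y_1|$ over the part of $\{x=0\}$ in $\partial\Sigma$ is $O(\tau^2L^2)$. Over the diameters of the holes it is $O(\tau^{3/2})$, by the trace and Cauchy--Schwarz inequalities. So the mean of $y_1$ on the circle $x=x_0:=2\max\eps_h$ is $O(\tau^{3/2}+\tau\sqrt{x_0})=o(\eta)$. Since $Z$ is harmonic beyond this circle, that mean equals $\lambda_k-1+e^{-2x_0}\re\sigma_k$. Hence $\re\sigma_k=-\eta\Lambda_k+o(\eta)$, while $g_k^2=o(\eta)$.

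(4) On sheet $k$, Cauchy's theorem gives $\sum_h\cT_h=2\pi\ii(c_\infty-\bar c_\infty)=-4\pi\lambda_k\im\sigma_k$. The sum $\sum_h\cF_h$ is the flux through a large circle. Only the mode $(\lambda_k|z|+\sigma_k/|z|)e^{\ii\theta}$ contributes to it, and it also gives $-4\pi\lambda_k\im\sigma_k$. Over all sheets the $\cF_h$ cancel in pairs.
\end{proof}

\subsection{Two sheets}

Here we put $\cF_h=\frac1{2\pi}\oint*dZ$ on a circle around $h$. Again it does not depend on the radius, and $\cF_{i^-}=-\cF_{i^+}$.

\begin{proposition}\label{prop:force2}
For two sheets,
\begin{gather*}
 c_1(i^-)=-\tfrac12\eta\bar B_i+o(\eta),\qquad c_1(i^+)+c_1(i^-)=\frac{\tau^2}{2\rho}\bigl(F_i+o(1)\bigr),\\
 c_1(q_j)=\tfrac12\kappa_A\tau^{3/2}\bigl(\hat F_j+o(1)\bigr).
\end{gather*}
\end{proposition}

\begin{proof}
On the annulus $2r_h<|\zeta_h|<3r_h$ we have $X=(z+z_0,u_k-1)+Y$ and $\|\nabla u_k\|_2\lesssim\tau$. So $\phi-\partial\bar Z-(\partial u_k)^2$ has $L^1$ norm $O(\tau\eta)$ there. Averaging the contour integral over the radius gives
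\begin{equation}\label{eq:residue}
 c_1(h)=\tfrac12\bar\cF_h+\frac{a_h}2\sum_{h_1\neq h}\frac{a_{h_1}}{w_h-w_{h_1}}+o(\tau^2/r_h),
\end{equation}
summed over the sheet of $h$.

At a bridge the flux of $\omega$ is $\beta_h$. Averaging over $\eps_h<r<r_h$ with the weight $dr/r$ gives $\cF_h=\beta_h+O(\eta/\sqrt L)$. As $\tau^2/\rho=o(\eta)$, the first formula follows. In the sum over $i^+$ and $i^-$ the fluxes cancel exactly and the outer feet contribute $O(\tau^{3/2})$. With~\eqref{eq:sizes2} this gives the second formula.

At a foot $q$, Proposition~\ref{prop:min}(3) gives $\oint(X_3*dZ-Z*dX_3)=0$. Take the circle $|\zeta_q|=\frac32\eps_q$. The map $Y$ is harmonic on $\{\eps_q<|\zeta_q|<2\eps_q\}$, and its mean on the foot is $O(\eta/\sqrt\tau)$. So on our circle $\nabla Y=o(1)$ and $X=(q+z_0,-1)+o(\sqrt\tau)$. Also $\oint|\nabla X|\lesssim\tau$ and $\oint*dX_3=-2\pi\alpha_q+o(\tau)$. Therefore $\cF_q=\alpha_q(q+z_0)+o(\tau^{3/2})$. Inserting this and~\eqref{eq:sizes2} into~\eqref{eq:residue} gives the third formula.
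\end{proof}

\subsection{Choice of the parameters}

\begin{theorem}\label{thm:conformal}
In both constructions, for every small $\tau$ there are parameters with $\phi\equiv0$.
\end{theorem}

\begin{proof}
\emph{Stacking.} Consider the real functions
\[
 \tau^{-2}c_0(e^+),\qquad \eta^{-1}\cT_{e^+},\qquad \eta^{-1}\re c_\infty(k),\qquad \tau^{-2}(\cT_{e^+}+\cT_{e^-})\ \ (e\neq e_0).
\]
By~\eqref{eq:sizes1}, Lemma~\ref{lem:size} and Proposition~\ref{prop:force1}, they converge uniformly to
\[
 \kappa^{2k-2}/4-T_e,\qquad \pi B_e,\qquad \Lambda_k,\qquad \pi\kappa^{k-1}F_e,
\]
where $e$ lies in interface $k$. By Lemma~\ref{lem:balance1} the centre of the ball is a nondegenerate zero of this limit. So the functions have a common zero. The omitted equation follows from Proposition~\ref{prop:force1}(4).

\emph{Two sheets.} Consider $\tau^{-2}c_0(h)$ for the holes of the upper sheet, together with
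\[
 \eta^{-1}c_1(i^-),\qquad \rho\tau^{-2}\bigl(c_1(i^+)+c_1(i^-)\bigr),\qquad \tau^{-3/2}c_1(q_j).
\]
The minimizer is unique, so it commutes with conjugation, and these families are symmetric. Moreover $c_0$ is real at a foot and $\sum_ic_1(i^-)=0$. So there are as many real equations as parameters. The limits are $\lim(a_h/2\tau)^2-\bar T_h$, $-\frac12\bar B_i$, $\frac12F_i$ and $\frac12\kappa_A\hat F_j$. The first depends only on $T_h$ and $A$. By Lemma~\ref{lem:balance2} the limit system is block triangular with a nondegenerate zero, so the functions have a common zero. Then $c_1(q_o)=0$, because the $c_1(h)$ of the upper sheet sum to zero.

In both cases $c_0(e^-)=0$ by~\eqref{eq:laurent}, and Lemma~\ref{lem:vanish} applies.
\end{proof}

\section{Embeddedness and the proof of the main theorems}\label{sec:proof}

We now take the parameters of Theorem~\ref{thm:conformal}. By Lemma~\ref{lem:reg}, $X$ is smooth and $|X|=1$ on $\partial\Sigma$. By Lemma~\ref{lem:size}, $t_h=a_h^2/4+o(\tau^2)$. Statements about points refer to arbitrary sequences $\tau\to0$, up to subsequences.

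\begin{lemma}\label{lem:C1}
Uniformly on $\Sigma$, $\nabla Y=o(1)$ in the coordinates $z$, and the oscillation of $Y$ is $o(\tau)$. In the stacking $Y=o(\tau)$. For two sheets $Y=o(\sqrt\tau)$ and $Y_3=O(\tau)$.
\end{lemma}

\begin{proof}
Cover $\{|z|\leq9\}$ by conformal discs and half discs whose radius is a small fixed multiple of the local scale $r\gtrsim\tau$. We use $\zeta_h$ across a waist and $\log\zeta_q$ along a foot. Rescale each chart to unit size. By (M2) and Proposition~\ref{prop:close}, $\|\nabla X\|_2$ is small and $O(r)$ there. Lemma~\ref{lem:reg}, or the interior estimate for harmonic functions, bounds $\nabla X/r$ in $C^{0,1/2}$. So $\nabla Y/r$ is bounded in $C^{0,1/2}$. It tends to zero in $L^2$, hence uniformly.

For every finite $p$, on the bounded part of a sheet $Y$ is within $O(\eta)$ of a constant in $L^p$. With the Lipschitz bound this improves to $O(\eta^{p/(p+2)})$ in $L^\infty$, which is $o(\tau)$ for large $p$. Consecutive sheets share a waist, so their constants agree up to $o(\tau)$. On the ends $Y$ is harmonic, also at infinity, so the maximum principle and the gradient estimate apply.

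The bound $\int_{\partial\Sigma}|Y|^2\lesssim\eta^2$ now gives $Y=o(\tau)$ in the stacking and $Y=o(\sqrt\tau)$ for two sheets. On the central foot $|X|=1$ and $Z=O(\sqrt\tau)$, so $Y_3=O(\tau)$.
\end{proof}

\begin{lemma}[Ordering]\label{lem:order}
If $\xi$ lies in sheet $k$, $\xi'$ lies in sheet $k'>k$, and $M(\xi')-M(\xi)=O(\tau)$, then both points are within $O(\tau)$ of the same waist.
\end{lemma}

\begin{proof}
\emph{Stacking.} By (M2), $w(\xi')-w(\xi)=O(\tau)$. Let $r$ be the distance from $\xi$ to the centres of interface $k$, and $r'$ that from $\xi'$ to the centres of interface $k'-1$, both truncated at $1$. Since $G<0$, the other poles only raise $u_{k'}$ and lower $u_k$. By~\eqref{eq:sizes1},
\[
 u_{k'}(\xi')-u_k(\xi)\geq g_{k'}-g_k-(\kappa^{k-1}+\kappa^{k'-2})\tau L+\kappa^{k-1}\tau\log\frac r\tau+\kappa^{k'-2}\tau\log\frac{r'}\tau-O(\tau).
\]
The left side is $O(\tau)$ by (M1), and $r,r'\gtrsim\tau$. The terms before the logarithms sum to zero if $k'=k+1$, and to a positive multiple of $\tau L$ otherwise. So $k'=k+1$ and $r,r'=O(\tau)$.

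\emph{Two sheets.} Let $z=z(\xi')$. Then $z(\xi)=z+O(\tau)$, and by~\eqref{eq:sizes2}
\[
 u_2(\xi')-u_1(\xi)=2\tau\log\frac\rho\tau+2\sum_ia_i\log\frac{|z-w_{i^+}|}\rho-\alpha_o\log\frac{|z|}\rho-\sum_j\alpha_j\log\frac{|z-q_j|}{\sqrt\tau}+O(\tau).
\]
Put $\Theta=\log(1+|z|/\rho)$ and $r=\min(\rho,\min_i|z-w_{i^+}|)$. The sum over $i$ is at least $n\tau\Theta+\tau\log(r/\rho)-O(\tau)$. Each subtracted logarithm is at most $\Theta+O(1)$, and $\sum\alpha_q<n\tau$. So the right side is at least $2\tau\log(r/\tau)-O(\tau)$, and $r=O(\tau)$.
\end{proof}

\begin{lemma}[The exterior side]\label{lem:ext}
For small $\tau$, $|X|>1$ in the interior of $\Sigma$.
\end{lemma}

\begin{proof}
\emph{Stacking.} For $x\geq1$ this follows from (M2) and $Y=o(\tau)$. For $x\leq1$ we have $\re\omega\geq x$. The function $|X|-|e^\omega|$ vanishes on $\partial\Sigma$ and has gradient $o(1)$. Every point is joined to $\partial\Sigma$ by a segment or circular arc of length at most $\pi x/2$. Hence $|X|\geq e^x-o(1)\,x>1$ for $x>0$.

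\emph{Two sheets.} By~\eqref{eq:sizes2}, $u_1\leq-(A+1)(1-s)\tau L+O(\tau)$. So $X_3<-1$ on the lower sheet. On the upper sheet
\[
 |X|^2-1\geq|Z|^2-2(X_3+1)\geq\tfrac12|z|^2-2u_2-O(\tau).
\]
For $|z|\leq\rho$ we have $-u_2\geq A\tau\log(|z|/\tau)-O(\tau)$. For $|z|\geq\rho$, put $r=\min(\sqrt\tau,\min_j|z-q_j|)$. Then
\begin{align*}
 -u_2&\geq A\tau\log\frac{|z|}\tau-n\tau\log\frac{|z|}\rho+\kappa_A\tau\log\frac r{\sqrt\tau}-O(\tau)\\
 &=\kappa_A\tau\log\frac r\tau-(n-A)\tau\log\frac{|z|}{\sqrt\tau}-O(\tau).
\end{align*}
Also $\frac14|z|^2-(n-A)\tau\log(|z|/\sqrt\tau)\geq-O(\tau)$. So a point with $|X|\leq1$ is within $O(\tau)$ of a foot $q$. In that region $\partial_r|X|^2=2\alpha_q/|\zeta_q|+o(1)>0$, and $|X|=1$ on the foot.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C}]
Let $\xi\in\Sigma$. By (M3) and Lemma~\ref{lem:C1}, on the points at distance $O(\tau)$ from $\xi$, the rescaled maps $\tau^{-1}(X-X(\xi))$ converge in $C^1$ to the standard embedding of a plane, a catenoid, or half of one of these. So for small $\tau$ the map $X$ is an immersion, and it is injective on such neighbourhoods.

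Suppose that $X(\xi)=X(\xi')$. Then $M(\xi)-M(\xi')=o(\tau)$. The two points are at distance $O(\tau)$, by (M2) if they lie in one sheet and by Lemma~\ref{lem:order} otherwise. Hence $\xi=\xi'$.

Thus $X$ is an injective conformal harmonic immersion, and in particular it is minimal. It lies outside the ball by Lemma~\ref{lem:ext}. By Proposition~\ref{prop:min}(3) its outward conormal is $-X$. On the $k$th end, Proposition~\ref{prop:min}(1) gives
\[
 X=(\lambda_kz,\ g_k\log|z|)+\text{a map harmonic at }\infty,\qquad g_k\neq0 .
\]
So $X$ is proper, and its ends are parallel, catenoidal and of multiplicity one. The differential $\partial X\,dz$ is meromorphic at the punctures. The Gauss map therefore extends to $\overline\Sigma$, and the total curvature is finite. The type is $(\ell,b,\gamma)$ by Proposition~\ref{prop:top}. This proves Theorems~\ref{thm:B} and~\ref{thm:C}, which together cover every type in Theorem~\ref{thm:A}.
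\end{proof}

\section{Remarks and questions}

\paragraph{Accuracy.} The model need only be accurate to slightly better than $\tau$ in the energy norm, although the forces are quadratic in $\tau$. The reason is that the one term of a force that is linear in the horizontal error is a conserved flux. It cancels between the two sides of a bridge, and at a foot the vanishing of the torque determines it.

\paragraph{Beyond small necks.} Section~\ref{sec:convex} applies to every conformal structure and all end data with $\sum g_k\neq0$. Small necks were used only to locate a zero of the Hopf differential and to prove embeddedness.

\begin{question}
Can such a zero be found by a global degree or min-max argument on the moduli space, and can it be shown to give an embedded surface?
\end{question}

\end{document}
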